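\documentclass{llncs}
\usepackage{amssymb,amsmath,xspace}
\usepackage[utf8]{inputenc}

\def\tsat{\textsc{3-SAT}\xspace}
\def\ids{\textsc{Min Independent Dominating Set}\xspace}
\def\F{\mathbb{F}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{An Elementary Proof of the Time-Approximation Trade-off for Independent Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Exhaustive search approximates \ids within a factor $r$ in time about $r^{n/r}$.
Bonnet, Lampis and Paschos showed that a substantially faster scheme would give
a sub-exponential algorithm for \tsat. Their proof rests on the quasi-linear
PCPs of Ben-Sasson and Sudan, as formulated by Dinur.

We give a short proof from first principles. A very weak gap suffices for this
problem, and we obtain it from a dimension count and unique factorization of
polynomials. No PCP theorem or testing theorem is quoted, and there is no proof
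composition or probabilistic estimate. The argument covers all ratios $r=o(n)$.
For $r\le n/\log^{\gamma}n$, with any $\gamma>0$, it also gives the lower bound
under the Satisfiability Hypothesis, which is unaffected by the recently
announced refutations of the ETH.
\end{abstract}

\section{Introduction}

When a problem has no good approximation in polynomial time, it is natural to ask
how much time a given ratio $r$ costs. For \ids, the problem of finding a
smallest maximal independent set in an $n$-vertex graph, the answer appears to be
exponential in roughly $n/r$. The upper bound takes two lines to prove. The known
lower bound depends on a short probabilistically checkable proof (PCP), whose
construction is far longer than the reduction that uses it. Our aim is a proof of
the lower bound that can be read in full in a few pages.

\medskip
\noindent\textbf{Previous work:} Polynomial-time inapproximability of \ids is due
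to Irving~\cite{I91} and Halld\'orsson~\cite{H93}, and the upper bound above to
Bourgeois et al.~\cite{BCEP13}. After Chalermsook, Laekhanukit and
Nanongkai~\cite{CLN13} obtained a nearly tight trade-off for \textsc{Max
Independent Set}, Bonnet, Lampis and Paschos did so for several other problems.
We are concerned with the leading result of their paper.

\begin{theorem}[\cite{BLP15}, Theorem 3]\label{thm:blp}
Let $\varepsilon>0$. If \ids can be $r$-approximated in time
$O^*(2^{n^{1-\varepsilon}/r^{1+\varepsilon}})$, then the Exponential Time
Hypothesis (ETH) fails.
\end{theorem}

The range is written as $r\le n$ in~\cite{BLP15}. It has to be read as $r=o(n)$,
since linear ratios are achievable in polynomial time (see
Section~\ref{sec:prelim}).

The proof in~\cite{BLP15} starts from Lemma~8.3 of Dinur~\cite{D07}, which
packages the recursive PCP construction of Ben-Sasson and Sudan~\cite{BS08}. One
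could substitute a PCP of length $n^{1+\varepsilon}$, such as those
of~\cite{BFLS91,PS94}, or the recent elementary one of Anshu et
al.~\cite{ABGNV26}. Each of these needs a soundness theorem for a low-degree or
tensor-code test. The last, for instance, builds fault-detecting circuits on top
of Viderman's testing theorem~\cite{V15}. The simplified PCP theorem of Amireddy
et al.~\cite{ABSSW26} guarantees polynomial length, which is not enough here.

Refutations of the ETH were announced in October 2026~\cite{O26,C26}. We make no
use of them. They do mean that the value of Theorem~\ref{thm:blp} now lies in the
reduction behind it, so we state the running time that our reduction gives for
\tsat. As advocated in~\cite{MIT26}, it can then be combined with the
Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH90}, which remains
open.

\medskip
\noindent\textbf{Summary of results:} We prove the following statement. It
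contains Theorem~\ref{thm:blp}, because
$n^{1-\varepsilon}/r^{1+\varepsilon}\le(n/r)^{1-\varepsilon}$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and $r=o(n)$, and suppose that \ids can be $r$-approximated
in time $O^*(2^{(n/r)^{1-\varepsilon}})$. Then \tsat with $m$ clauses can be
decided in time $2^{o(m)}$. If moreover $r=O(n/\log^\gamma n)$ for some
$\gamma>0$, then it can be decided in time $2^{O(m^{1-\delta})}$ for some
$\delta>0$, and so the SH fails.
\end{theorem}

The proof has two steps.
\begin{itemize}
\item In Section~\ref{sec:gap} we turn an unsatisfiable formula with $m$ clauses
into one with about $m^{1+\eta}$ clauses, of which $m^{1-\eta}$ are always
violated, for an arbitrarily small $\eta>0$. This is a very weak PCP, and its
layout is borrowed. It uses low-degree extensions~\cite{BFLS91}, routing and
checks along axis-parallel lines as in~\cite{PS94,BKKMS16,ABGNV26}, and the
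vanishing certificate of~\cite{A99,BS08}.

Our simplification is in the soundness proof. Like Polishchuk and
Spielman~\cite{PS94}, we multiply by a Berlekamp--Welch error locator. The hard
part of their argument, done with resultants, is to divide by it again. We take
one locator per coordinate, each \emph{omitting} that coordinate. These locators
have no common factor, so the division is immediate (Lemma~\ref{lem:decode}). We
have not seen this shortcut elsewhere.

\item In Section~\ref{sec:ids} we pass to graphs. We use the conflict graph of
Feige et al.~\cite{FGLSS96}, with many twin vertices per constraint as
in~\cite{I91,H93,BLP15}. For ratios very close to $n$ we apply the same gadget to
large groups of clauses. Grouping of this kind is familiar from parameterized
inapproximability~\cite{HKK13}.
\end{itemize}

\section{Preliminaries and Baseline Results}\label{sec:prelim}

\subsubsection*{Algorithms}
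A \emph{ratio} is a nondecreasing function $r=r(n)$, possibly constant, that can
be evaluated in time polynomial in $n$ and satisfies $r\ge1$. The notation $O^*$
hides factors polynomial in $n$. The baseline scheme~\cite{BCEP13,BLP15} examines
all sets of at most $n/r$ vertices. Either it finds an optimal solution, or any
maximal independent set is $r$-approximate. For $r=\Omega(n)$ this takes
polynomial time.

\subsubsection*{Hardness}
We measure a \tsat instance by its number $m$ of clauses, each having at most
three literals. The ETH~\cite{IPZ01}, in the form used in~\cite{BLP15}, excludes
time $2^{o(m)}$. The SH excludes time $2^{O(m^{1-\delta})}$ for every $\delta>0$
(see~\cite[Lemma~2.1]{MIT26} for this formulation). All our reductions are
deterministic.

\subsubsection*{Polynomials}
Let $\F$ be the field with a prime number $q$ of elements, let $H\subseteq\F$
have size $h$, and put $Z(X)=\prod_{a\in H}(X-a)$. The \emph{degree} of a
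polynomial in $\F[X_1,\dots,X_d]$ always means its largest degree in a single
variable. A \emph{table} is a function $\F^d\to\F$. A \emph{line in direction
$i$} is obtained by fixing all coordinates but the $i$-th; we use no other lines.
We need three standard facts.
\begin{description}
\item[(P1)] For $A\subseteq\F$, every function $A^d\to\F$ extends to a unique
polynomial of degree $<|A|$. In particular, a polynomial of degree $<|A|$ that
vanishes on $A^d$ is zero.
\item[(P2)] If $D\le q$ and a table has degree $<D$ on every line, then it is
given by a polynomial of degree $<D$.
\item[(P3)] A polynomial $R$ of degree $<D$ that vanishes on $H^d$ equals
$\sum_{i=1}^d Z(X_i)Q_i$ for some polynomials $Q_i$ of degree $<D$.
\end{description}
Fact (P1) is Lagrange interpolation. For (P2), interpolate the table on $A^d$
with $|A|=D$. Agreement on $\F^{i-1}\times A^{d-i+1}$ spreads along the lines in
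direction $i$ to $\F^{i}\times A^{d-i}$, and so reaches $\F^d$. For (P3), divide
with remainder by $Z(X_1),\dots,Z(X_d)$ in turn. No degree increases, and the
last remainder has degree $<h$ and vanishes on $H^d$, so it is zero.

\subsubsection*{Routing}
A \emph{line permutation in direction $i$} is a permutation of $H^d$ that changes
only the $i$-th coordinate. The following is the classical routing argument for
Bene\v{s} networks~\cite{B65}.

\begin{lemma}\label{lem:route}
Every permutation $\pi$ of $H^d$ is a composition of $2d-1$ line permutations, in
directions $d,\dots,2,1,2,\dots,d$. They can be found in time polynomial in
$h^d$.
\end{lemma}
\begin{proof}
The case $d=1$ is trivial. Otherwise, form a bipartite multigraph on two copies
of the set of lines of $H^d$ in direction $d$. Each $x\in H^d$ gives an edge from
the line of $x$ to the line of $\pi(x)$. This graph is $h$-regular, so by Hall's
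theorem it splits into $h$ perfect matchings. Name them by the elements of $H$,
and let $c(x)$ be the matching containing the edge of $x$.

Let $\alpha$ replace the last coordinate of $x$ by $c(x)$, and let $\beta$
replace the last coordinate of $\pi(x)$ by $c(x)$. Both are line permutations in
direction $d$, and $\rho=\beta\pi\alpha^{-1}$ preserves the last coordinate.
Decompose $\rho$ by induction, in parallel on the $h$ slices
$H^{d-1}\times\{a\}$, and write $\pi=\beta^{-1}\rho\alpha$.~\qed
\end{proof}

\section{\textsc{Gap 3-SAT}}\label{sec:gap}

In this section we create the gap. We first show that a table which has low
degree on almost all lines can be replaced by a polynomial. This lemma takes the
place of low-degree testing.

\begin{lemma}\label{lem:decode}
Let $q\ge 8h$ and let $B\subseteq\F^d$ have fewer than $h^{d-1}$ points. There is
a nonzero polynomial $E$ of degree $<dh$, vanishing on $B$, with the following
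property. If a table $f$ has degree $<6h$ on every line not contained in $B$,
then some polynomial $\hat f$ of degree $<7h$ agrees with $f$ on all lines
through all points $x$ with $E(x)\ne0$.
\end{lemma}
\begin{proof}
The polynomials of degree $<h$ that do not involve $X_i$ form a space of
dimension $h^{d-1}>|B|$. Hence a nonzero one, $E_i$, vanishes on $B$. Put
$E=E_1\cdots E_d$.

The table $E_if$ has degree $<7h$ on \emph{every} line, because it is zero on the
lines contained in $B$. By (P2) it is given by a polynomial $P_i$ of degree
$<7h$. The polynomial $E_jP_i-E_iP_j$ has degree $<8h$ and vanishes on $\F^d$, so
it is zero. Thus
\[
P_1/E_1=\dots=P_d/E_d
\]
is a single rational function $\hat f$. Its denominator in lowest terms divides
every $E_i$, and therefore involves no variable. So $\hat f$ is a polynomial, and
its degree is $<7h$ since $E_1\hat f=P_1$.

If $E(x)\neq0$, then $E_i$ is a nonzero constant on the line through $x$ in
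direction $i$. On this line, $E_if=P_i=E_i\hat f$ gives $f=\hat f$.~\qed
\end{proof}

\begin{theorem}\label{thm:gap}
Fix $d\ge2$. From a \tsat instance $\phi$ with $m$ clauses one can compute in
polynomial time a \tsat instance $\psi$ with $M=O(m^{1+3/d})$ clauses and an
integer $g\ge m^{1-1/d}$ such that:
\begin{itemize}
\item if $\phi$ is satisfiable, so is $\psi$;
\item otherwise, every assignment violates at least $g$ clauses of $\psi$.
\end{itemize}
\end{theorem}
\begin{proof}
Hidden constants may depend on $d$. Let $h=3\lceil m^{1/d}\rceil$ and
$g=h^{d-1}$. Take a prime $q$ with $(d+24)h<q\le2(d+24)h$, and let
$H=\{0,\dots,h-1\}$.

\smallskip
\noindent\emph{Equations.} By repeating literals and clauses, assume that $\phi$
has exactly $h^d/3$ clauses of exactly three literals. Identify the literal
occurrences, listed clause by clause, with the points of $H^d$ in lexicographic
order. Since $3$ divides $h$, the permutation $\sigma$ that rotates the three
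occurrences of each clause is a line permutation, and so is $\sigma^2$. Let $\pi$
be a permutation with one cycle per variable, consisting of the occurrences of
that variable. By Lemma~\ref{lem:route}, write $\pi=\pi_1\circ\dots\circ\pi_L$
with $L=2d-1$. Let $b$ be the polynomial of degree $<h$ that is $1$ on positive
occurrences and $0$ on negative ones.

For a line permutation $\tau$ in direction $i$ and $a\in H$, let $S_{\tau,a}$ be
the polynomial of degree $<h$ that equals, on $H^d$, the indicator of
$\tau(x)_i=a$. For a table or polynomial $f$, define
\[
f^\tau(x)=\sum_{a\in H}S_{\tau,a}(x)\,f(x_1,\dots,x_{i-1},a,x_{i+1},\dots,x_d).
\]
Then $f^\tau=f\circ\tau$ on $H^d$. Given $f_0,\dots,f_{L-1}$, write $f_L=f_0$ and
put
\[
R_0=(f_0-b)\,(f_0-b)^{\sigma}\,(f_0-b)^{\sigma^2},\qquad
R_t=f_t-f_{t-1}^{\pi_t}\quad(1\le t\le L).
\]
For any $x\in\F^d$, the value $R_t(x)$ depends only on the values of
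$f_0,\dots,f_{L-1}$ on the lines through $x$. If these are polynomials of degree
$<D$, where $D\ge h$, then every $R_t$ is a polynomial of degree $<3(D+h)$.

\smallskip
\noindent\emph{The formula.} The unknowns are the tables $f_0,\dots,f_{L-1}$ and
tables $Q_{t,i}$ for $0\le t\le L$ and $1\le i\le d$. The \emph{test at
$x\in\F^d$} checks that
\begin{enumerate}
\item every unknown table has degree $<6h$ on the $d$ lines through $x$, and
\item $R_t(x)=\sum_{i}Z(x_i)\,Q_{t,i}(x)$ for $0\le t\le L$.
\end{enumerate}
Encode each table entry by $\lceil\log_2q\rceil$ Boolean variables, read as an
integer modulo $q$. A degree check on a line is a system of at most $q$ linear
equations in $q$ entries. With the values of $b$, $Z$ and the $S_{\tau,a}$
precomputed, a test therefore takes $O(q^2)$ field operations and has a Boolean
circuit with $O(q^3)$ binary gates. Convert each circuit into clauses as usual,
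with a private variable and $O(1)$ clauses per gate, and a unit clause for the
output.

The conjunction $\psi$ has $O(q^{d+3})=O(m^{1+3/d})$ clauses. Tables that pass
all tests yield a satisfying assignment. Conversely, every assignment defines
tables, and it violates at least one clause of each test that these tables fail.

\smallskip
\noindent\emph{Completeness.} Given a satisfying assignment of $\phi$, let
$v:H^d\to\{0,1\}$ give each occurrence the value of its variable. Let $f_t$ be
the polynomial of degree $<h$ extending $v\circ\pi_1\circ\dots\circ\pi_t$. This
is consistent with $f_L=f_0$, since $v\circ\pi=v$. Then $R_1,\dots,R_L$ vanish on
$H^d$. So does $R_0$, because every clause has an occurrence where $v=b$. All the
$R_t$ have degree $<6h$, so (P3) supplies $Q_{t,i}$ with which every test passes.

\smallskip
\noindent\emph{Soundness.} Suppose that an assignment violates fewer than
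$g=h^{d-1}$ clauses of $\psi$. Apply Lemma~\ref{lem:decode} to the set $B$ of
points whose test fails, obtaining $E$. A line not contained in $B$ goes through
a point whose test passes, so every unknown table has degree $<6h$ on it. We thus
get polynomials $\hat f_t$ and $\hat Q_{t,i}$ of degree $<7h$. Define $\hat R_t$
from $\hat f_0,\dots,\hat f_{L-1}$ as above, and let
\[
\Delta_t=\hat R_t-\sum_i Z(X_i)\,\hat Q_{t,i},
\]
a polynomial of degree $<24h$. If $E(x)\ne0$, then the test at $x$ passes, and
all the entries it reads agree with these polynomials, so $\Delta_t(x)=0$. Hence
$E\Delta_t$ vanishes on $\F^d$. Its degree is less than $(d+24)h<q$, so it is the
zero polynomial. As $E\neq0$, we get $\Delta_t=0$.

It follows that every $\hat R_t$ vanishes on all of $H^d$. For $t\ge1$ this gives
$\hat f_0=\hat f_0\circ\pi_1\circ\dots\circ\pi_L=\hat f_0\circ\pi$ on $H^d$. So
$\hat f_0$ takes a single value on the occurrences of each variable. Set the
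variable to true exactly when that value is $1$. Since $\hat R_0$ vanishes on
$H^d$, every clause has an occurrence where $\hat f_0=b$, and this literal is
true. Thus $\phi$ is satisfiable.~\qed
\end{proof}

\section{\ids}\label{sec:ids}

In this section we make every violated constraint cost many vertices, and then
choose the size of the graph to suit the ratio. A \emph{constraint} is a set of
Boolean variables together with a list of allowed assignments to them.

\begin{lemma}\label{lem:graph}
Given $M$ constraints, each allowing at most $s$ assignments, and an integer
$n\ge2M(s+1)$, one can build, in time polynomial in $n$ and the input size, an
$n$-vertex graph such that:
\begin{itemize}
\item if some assignment satisfies all the constraints, there is an independent
dominating set of size $M$;
\item if every assignment violates at least $g$ constraints, every independent
dominating set has size at least $gn/(2M)$.
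\end{itemize}
In particular, an $r$-approximation distinguishes the two cases if
$n/r(n)>2M^2/g$.
\end{lemma}
\begin{proof}
Split $n$ vertices into $M$ blocks of size at least $\lfloor n/M\rfloor$, one per
constraint. In each block, use one \emph{choice} vertex for each allowed
assignment, and call the other vertices \emph{guards}. A block has at least
$n/M-1-s\ge n/(2M)$ guards. Join any two choices that disagree on a variable, and
join each guard to all the choices of its block.

A satisfying assignment selects one choice per block. These $M$ vertices are
independent, and each dominates its own block.

Conversely, let $I$ be an independent dominating set. The choices in $I$ agree
with each other, so they extend to an assignment of all the variables. If this
assignment violates a constraint, then $I$ contains no choice of that block, and
so it contains all the guards of that block.~\qed
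\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We may assume that $\varepsilon<1$ and that the given formula $\phi$ has a large
number $m$ of clauses. Write $k(n)=n/r(n)$. Then $k(n)\to\infty$ and $k(n)\le n$.
Since $r$ is nondecreasing, we also have $k(n+1)\le k(n)+1$. We prepare two
inputs for Lemma~\ref{lem:graph}.

The first is the formula $\psi$ of Theorem~\ref{thm:gap}, for
$d=\lceil14/\varepsilon\rceil$. It has $M$ constraints, gap $g$, and $s=7$. Put
\[
K=16M+2M^2/g=O(m^{1+7/d}),\quad\text{so that}\quad
(K+1)^{1-\varepsilon}=O(m^{1-\varepsilon/2}).
\]

The second matters only for ratios very close to $n$. Split the clauses of $\phi$
evenly into $\ell\le m$ groups, and view each group as one constraint. This
system has gap $1$ and $s=8^{\lceil m/\ell\rceil}$, so Lemma~\ref{lem:graph}
applies with $N_\ell=2\ell(8^{\lceil m/\ell\rceil}+1)$ vertices. Scanning down
from $m$, take the largest $\ell$ such that
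\begin{equation}\label{eq:ell}
k(N_\ell)>2\ell^2 .
\end{equation}
Every fixed $\ell$ satisfies~(\ref{eq:ell}) once $m$ is large. Hence the chosen
$\ell$ exists and tends to infinity with $m$.

If $k(N_\ell)\le K$, run the approximation algorithm on the $N_\ell$-vertex graph
of the second input. By~(\ref{eq:ell}), this decides $\phi$. Otherwise, let
$n\le N_\ell$ be least with $k(n)>K$. Then $n>16M$ and $2M^2/g<k(n)\le K+1$, so
running the algorithm on the $n$-vertex graph of $\psi$ decides $\phi$.

In both cases the graph has some order $n\le N_\ell$ with $k(n)\le K+1$. The
total time is therefore
\[
(mN_\ell)^{O(1)}\,2^{(K+1)^{1-\varepsilon}}
=2^{O(m/\ell+m^{1-\varepsilon/2})}=2^{o(m)} .
\]

Finally, suppose that $k(n)=\Omega(\log^\gamma n)$, where we may assume
$\gamma\le1$. For $\ell_0=\lceil m^{\gamma/4}\rceil$ we have
$\log N_{\ell_0}=\Omega(m^{3/4})$, so $k(N_{\ell_0})=\Omega(m^{3\gamma/4})$,
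whereas $2\ell_0^2=O(m^{\gamma/2})$. Thus $\ell_0$ satisfies~(\ref{eq:ell}), and
$\ell\ge m^{\gamma/4}$. The total time is then $2^{O(m^{1-\delta})}$ with
$\delta=\min\{\gamma/4,\varepsilon/2\}$.~\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{A99} N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab.
Comput.} 8, 1999.

\bibitem{ABSSW26} P.~Amireddy, A.~R. Behera, S.~Srinivasan, M.~Sudan, and S.~V.
Willumsgaard. A simple algebraic proof of the PCP theorem. arXiv:2608.17429,
2026.

\bibitem{ABGNV26} A.~Anshu, N.~P. Breuckmann, L.~Golowich, Q.~T. Nguyen, and
U.~Vazirani. Classical adversarial fault-tolerance and PCPs. arXiv:2608.16860,
2026.

\bibitem{BFLS91} L.~Babai, L.~Fortnow, L.~A. Levin, and M.~Szegedy. Checking
computations in polylogarithmic time. In \emph{STOC}, 1991.

\bibitem{BKKMS16} E.~Ben-Sasson, Y.~Kaplan, S.~Kopparty, O.~Meir, and
H.~Stichtenoth. Constant rate PCPs for Circuit-SAT with sublinear query
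complexity. \emph{J. ACM} 63(4), 2016.

\bibitem{BS08} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query
complexity. \emph{SIAM J. Comput.} 38(2), 2008.

\bibitem{B65} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks
and Telephone Traffic}. Academic Press, 1965.

\bibitem{BLP15} \'E.~Bonnet, M.~Lampis, and V.~Th. Paschos. Time-approximation
trade-offs for inapproximable problems. arXiv:1502.05828, 2015.

\bibitem{BCEP13} N.~Bourgeois, F.~Della Croce, B.~Escoffier, and V.~Th. Paschos.
Fast algorithms for min independent dominating set. \emph{Discrete Appl. Math.}
161, 2013.

\bibitem{CLN13} P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai. Independent
set, induced matching, and pricing: connections and tight (subexponential time)
approximation hardnesses. In \emph{FOCS}, 2013.

\bibitem{C26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, October 2026.

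\bibitem{D07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}
54(3), 2007.

\bibitem{FGLSS96} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}
43(2), 1996.

\bibitem{HKK13} M.~T. Hajiaghayi, R.~Khandekar, and G.~Kortsarz. Fixed parameter
inapproximability for Clique and SetCover in time super-exponential in OPT.
arXiv:1310.2711, 2013.

\bibitem{H93} M.~M. Halld\'orsson. Approximating the minimum maximal independence
number. \emph{Inform. Process. Lett.} 46(4), 1993.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have
strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.

\bibitem{I91} R.~W. Irving. On approximating the minimum independent dominating
set. \emph{Inform. Process. Lett.} 37(4), 1991.

\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez,
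M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650,
2026.

\bibitem{O26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October
2026.

\bibitem{PS94} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic
proofs. In \emph{STOC}, 1994.

\bibitem{SH90} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard
problems. \emph{Math. Systems Theory} 23, 1990.

\bibitem{V15} M.~Viderman. A combination of testability and decodability by
tensor products. \emph{Random Structures Algorithms} 46(3), 2015.

\end{thebibliography}

\end{document}
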